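\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^c}}
\newcommand{\Kgeo}{K^{G,geom}}
\newcommand{\Kan}{K^{G,an}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Equivariant geometric K-homology\\ by cutting along a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Baum, Oyono-Oyono, Schick and Walter proved that, for actions of a compact
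  Lie group, geometric and analytic equivariant K-homology agree. We give a
  shorter proof which uses no Gysin maps. One vector bundle modification turns
  a cycle into a separating hypersurface. If the analytic class of the cycle
  vanishes, then its K-theory class is a sum of two classes, each of which
  extends over one side of the hypersurface.
\end{abstract}

\section{Introduction}

K-homology has two standard concrete models. The analytic one, due to Kasparov
\cite{Kas75}, is built from Fredholm modules. The geometric one, due to Baum
and Douglas \cite{BD}, is built from triples $(M,E,f)$. Twisted Dirac operators
define a map $\alpha$ from the second to the first. Baum, Higson and Schick
showed that $\alpha$ is bijective \cite{BHS}, and later treated proper actions
of discrete groups \cite{BHS2}. Related descriptions of general homology
theories and of bivariant equivariant K-theory are due to Jakob \cite{Jakob}
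and to Emerson and Meyer \cite{EM}.

For compact Lie groups, bijectivity of $\alpha$ is the main theorem of Baum,
Oyono-Oyono, Schick and Walter \cite[Theorem 3.11]{BOSW}. Kasparov's Poincar\'e
duality provides a right inverse $\beta$ at once, so the problem is
injectivity. In \cite{BOSW} an arbitrary cycle is moved to a fixed manifold,
and its K-theory class is followed along the way by Gysin maps. This requires
the Thom isomorphism in KK-theory, the functoriality of Gysin elements, and
their comparison with vector bundle modification and with Poincar\'e duality.
The later account of Guo and Mathai \cite{GM}, for manifolds, also rests on
Gysin maps, and it quotes the geometric step of \cite{BOSW}.

We prove the same theorem (Theorem \ref{theo:main} below) without any of these
tools. The point is that a cycle in the kernel of $\alpha$ need not be moved to
a fixed manifold. After one modification it is a hypersurface $Z$ which cuts a
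manifold $P$ into two pieces, and its analytic class is zero in $P$. By the
exact sequence of $(P,Z)$, this class is a sum of boundaries of classes on the
two pieces. By Poincar\'e duality, those classes come from vector bundles. So
the cycle is a sum of two boundaries.

Several ingredients are borrowed. A modified cycle is placed on the boundary of
a tube already in \cite[Theorem 4.1]{BOSW}. The closest earlier argument is the
``sphere lemma'' of Baum and van Erp \cite[Section 4.1]{BvE}. For cycles over a
point, they split a K-theory class across such a hypersurface by a
Mayer--Vietoris sequence, move it to a sphere, and finish with Bott
periodicity; they note that their method extends to group actions and families.
Here the splitting comes from the vanishing of the analytic class, so nothing
remains to be computed afterwards. Our proof that $\alpha$ is well defined is
the equivariant form of the one in \cite{BHS}, and is given in full.

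The one deep result which we quote is Kasparov's duality theorem (Theorem
\ref{theo:PD}). It is quoted in the same way in \cite{BOSW}, where it is needed
even to define $\beta$. Apart from it we use the basic properties of $KK^G$ and
of Dirac classes, and standard equivariant topology. No result of \cite{BOSW}
is assumed.

\section{Equivariant geometric K-homology}

Throughout, $G$ is a compact Lie group. All spaces, subsets, maps, homotopies,
bundles and \spinc-structures are understood to be $G$-equivariant; on $\R$,
$S^1$ and intervals the action is trivial. Pairs $(X,Y)$ are compact and
metrizable. Manifolds are smooth and may have a boundary and components of
different dimensions. We write $M^\circ=M\setminus\partial M$. A submanifold
$Z\subset P$ is \emph{neat} if it is transverse to $\partial P$ and
$Z\cap\partial P=\partial Z$.

We use \spinc-structures as in \cite[Section 4]{BHS}, up to deformation of the
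metric. Equivariant collars, tubular neighborhoods, smooth approximation and
straightening of corners are used freely; see \cite[Chapter VI]{Bredon} and
\cite{Kank}.

\begin{definition}\label{def:admissible}
  A pair $(X,Y)$ is \emph{admissible} if there are a compact \spinc-manifold
  $N$ and maps
  \[
    (X,Y)\xrightarrow{j}(N,\partial N)\xrightarrow{p}(X,Y)
  \]
  such that $pj$ is homotopic to the identity as a map of pairs.
\end{definition}

This is the standing hypothesis of \cite{BOSW}. Multiplying components of $N$
by $S^1$, we can prescribe the parity of $\dim N$. If $(X,Y)$ is admissible,
then so are $(Y,\emptyset)$ and $(X,\emptyset)$: use $\partial N$ and the
double of $N$.

Recall that a compact space is a \emph{$G$-ENR} if it embeds in a
representation as a retract of an open neighborhood. Every embedding in a
representation then has this property. Finite $G$-CW-complexes and compact
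$G$-manifolds are examples \cite{Jaw}. The next lemma only serves to show that
the main theorem applies to these spaces.

\begin{lemma}\label{lem:ENR}
  If $X$ and $Y\subset X$ are compact $G$-ENRs, then $(X,Y)$ is admissible. In
  particular, finite $G$-CW-pairs are admissible.
\end{lemma}
\begin{proof}
  Embed $X$ in a complex representation $V$. Let $r\colon U\to X$ be a
  retraction of an open neighborhood, and let $r'$ retract a neighborhood of
  $Y$ onto $Y$. Choose $\lambda\colon X\to[0,1]$, equal to $1$ on an open set
  $O\supset Y$ and supported so close to $Y$ that
  \[
    u_t(x)=r\bigl(x+t\lambda(x)(r'(x)-x)\bigr),\qquad 0\le t\le 1,
  \]
  is defined. This homotopy of $X$ fixes $Y$, with $u_0=\id$ and
  $u_1(O)\subset Y$.

  Let $\psi\colon V\to[0,1]$ be smooth, compactly supported in $U$ and equal to
  $1$ on $X$, and let $c\in(0,1)$ be a regular value. The closed manifold
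  $N_0=\{(v,t)\mid\psi(v)-t^2=c\}$ bounds a domain in $V\times\R$, so it is
  \spinc. It contains $X\cong X\times\{\sqrt{1-c}\}$, with the retraction
  $\rho(v,t)=r(v)$.

  Choose a smooth $\phi\colon N_0\to[0,\infty)$ which vanishes on $Y$, exceeds
  $1$ outside $\rho^{-1}(O)$, and has $1$ as a regular value. Then
  \[
    N=\{(n,z)\in N_0\times S^1\mid \operatorname{Re}z\le\phi(n)\}
  \]
  is a compact \spinc-manifold with boundary $\{\operatorname{Re}z=\phi(n)\}$.
  Put $p(n,z)=u_1\rho(n)$ and $j(x)=(x,z(x))$, where $z(x)$ is the point of the
  upper half circle with real part $\min\{\phi(x),1\}$. Then
  $j(Y)\subset\partial N$, $p(\partial N)\subset u_1(O)\subset Y$, and
  $pj=u_1$.
\end{proof}

\begin{definition}
  A \emph{cycle} for $(X,Y)$ is a triple $(M,E,f)$ consisting of a compact
  \spinc-manifold $M$, a Hermitian vector bundle $E$ over $M$, and a continuous
  map $f\colon(M,\partial M)\to(X,Y)$.
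\end{definition}

\begin{definition}\label{def:modification}
  Let $W$ be a \spinc-vector bundle of even rank over $M$, and let $\mathbf 1$
  be the trivial real line bundle. The disc bundle of $\mathbf 1\oplus W$
  carries the \spinc-structure of $\mathbf 1\oplus W\oplus TM$. The sphere
  bundle $\pi\colon Z\to M$ inherits a \spinc-structure as part of its
  boundary. The spinor bundle of $Z$ is $S_v\mathbin{\hat\otimes}\pi^*S_M$,
  where $S_v=S_{v,+}\oplus S_{v,-}$ is the reduced spinor bundle of the
  vertical tangent bundle. Put $F=S_{v,+}^*$. The \emph{modification} of
  $(M,E,f)$ by $W$ is the cycle $(Z,F\otimes\pi^*E,f\pi)$.
\end{definition}

\begin{definition}\label{def:relations}
  $\Kgeo_*(X,Y)$ is the monoid of isomorphism classes of cycles under disjoint
  union, divided by the following relations.
  \begin{enumerate}
  \item \textbf{Direct sum.} $[M,E_1\oplus E_2,f]=[M,E_1,f]+[M,E_2,f]$.
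  \item \textbf{Bordism.} Let $L$ be a compact \spinc-manifold with a Hermitian
    bundle $E$ and a map $\Phi\colon L\to X$. If $M\subset\partial L$ is a
    compact submanifold of codimension $0$ and
    $\Phi(\partial L\setminus M^\circ)\subset Y$, then $[M,E|_M,\Phi|_M]=0$.
  \item \textbf{Modification.} A cycle has the same class as each of its
    modifications.
  \end{enumerate}
\end{definition}

The cylinder $[0,1]\times M$ shows that the opposite \spinc-manifold $-M$
provides an inverse, and that $[M,E,f]$ depends on $f$ only through its
homotopy class as a map of pairs. We thus have an abelian group, graded by
$\dim M$ modulo $2$. By the first relation, $[M,x,f]$ is defined for every
$x\in K^0_G(M)$ and is additive in $x$.

Maps of pairs act by composition. Restriction to $\partial M$ defines a
boundary map $\Kgeo_*(X,Y)\to\Kgeo_{*-1}(Y,\emptyset)$. Indeed, it commutes
with modification, and in the second relation $\partial M$ bounds
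$\partial L\setminus M^\circ$ over $Y$.

\begin{remark}
  These are the groups of \cite{BOSW}, with two differences of wording. There,
  the submanifold $M\subset\partial L$ is specified by a function on
  $\partial L$ and written as $M_+\amalg M_-$, and the bordism relation reads
  $M_+\sim-M_-$. Also, $F$ is described there by clutching $S_{W,+}^*$ and
  $S_{W,-}^*$ with Clifford multiplication $c(w)$. This is the same bundle. For
  $S_v$ is $\pi^*S_W$, graded at $(t,w)\in Z$ by $t\gamma+ic(w)$, where
  $\gamma$ is the grading of $S_W$. The $+1$-eigenspace projects isomorphically
  onto $S_{W,+}$ for $t\ge0$ and onto $S_{W,-}$ for $t\le0$, and for $t=0$ the
  two projections differ by $ic(w)$.
\end{remark}

\section{Equivariant analytic K-homology}

For a second countable locally compact space $U$, and for a pair $(X,Y)$, put
\[
  K^G_*(U)=KK^G_*(C_0(U),\C),\qquad \Kan_*(X,Y)=K^G_*(X\setminus Y).
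\]
These $\Z/2$-graded groups form a homology theory on pairs. More precisely,
they are homotopy invariant, and each closed subset $C\subset U$ gives a
natural long exact sequence
\begin{equation}\label{eq:exact}
  \cdots\to K^G_{k+1}(U\setminus C)\xrightarrow{\ \partial\ }K^G_k(C)
  \to K^G_k(U)\to K^G_k(U\setminus C)\to\cdots.
\end{equation}
See \cite[Section 2]{Kas88} and \cite[Section 7]{BS}. The completely positive
splitting needed for \eqref{eq:exact} exists by nuclearity, and becomes
equivariant after averaging over $G$.

\subsection{Dirac classes and Poincar\'e duality}

Let $U$ be a \spinc-manifold without boundary, not necessarily compact, with
$\dim U\equiv k\pmod 2$. Its Dirac operator, twisted by a Hermitian bundle $E$,
has a class $[D_{U,E}]\in K^G_k(U)$. We use three basic properties.
\begin{enumerate}[\rm(D1)]
\item The class does not depend on the metrics or on the terms of order zero of
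  the operator. It is additive in $E$ and under disjoint union.
\item Its restriction to an open subset $U'\subset U$ is $[D_{U',E}]$.
\item $[D_{(0,1)\times U,E}]$ is the exterior product
  $[D_{(0,1)}]\times[D_{U,E}]$.
\end{enumerate}
These are proved in \cite[Chapters 10 and 11]{HR}; for compact $G$ one makes
all choices in those proofs invariant. For a compact \spinc-manifold $M$ with
$\dim M\equiv k\pmod2$ we obtain a homomorphism
\[
  \PD_M\colon K^0_G(M)\to K^G_k(M^\circ)=\Kan_k(M,\partial M),\qquad
  [E]\mapsto[D_{M^\circ,E}].
\]

\begin{theorem}[Kasparov]\label{theo:PD}
  For every compact \spinc-manifold $M$, possibly with boundary, $\PD_M$ is an
  isomorphism.
\end{theorem}

Kasparov \cite[Section 4, in particular Theorem 4.10]{Kas88} proves that, for a
complete Riemannian $G$-manifold $U$, the product with the Dirac element is an
isomorphism $RK^*_G(U)\to KK^G_*(C_\tau(U),\C)$. Our statement is the case
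$U=M^\circ$. Here $RK^0_G(M^\circ)=K^0_G(M)$ by homotopy invariance, and the
spinor bundle identifies the Clifford algebra $C_\tau(U)$ with $C_0(U)$ up to
Morita equivalence and a degree shift by $\dim M$.

The next two lemmas are proved in the appendix, without using Theorem
\ref{theo:PD}.

\begin{lemma}\label{lem:boundary}
  Let $L$ be a compact \spinc-manifold and $M\subset\partial L$ a compact
  submanifold of codimension $0$. The boundary map of \eqref{eq:exact} for the
  closed subset $M^\circ\subset L^\circ\cup M^\circ$ satisfies
  \[
    \partial\,\PD_L(x)=\PD_M(x|_M)\qquad\text{for all }x\in K^0_G(L).
  \]
\end{lemma}

\begin{lemma}\label{lem:modification}
  In Definition \ref{def:modification} we have
  $\pi_*\PD_Z[F\otimes\pi^*E]=\PD_M[E]$.
\end{lemma}

\subsection{The natural transformations}

\begin{definition}\label{def:trafos}
  Define $\alpha\colon\Kgeo_k(X,Y)\to\Kan_k(X,Y)$ by
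  \[
    \alpha[M,E,f]=f_*\PD_M[E].
  \]
  If $(X,Y)$ is admissible, choose $N$, $j$, $p$ as in Definition
  \ref{def:admissible} with $\dim N\equiv k\pmod 2$, and define
  $\beta\colon\Kan_k(X,Y)\to\Kgeo_k(X,Y)$ by
  \[
    \beta(a)=[N,\PD_N^{-1}(j_*a),p].
  \]
\end{definition}

\begin{lemma}\label{lem:alpha}
  The map $\alpha$ is a well defined homomorphism. It is natural and commutes
  with the boundary maps.
\end{lemma}
\begin{proof}
  Disjoint unions and direct sums are respected by (D1), and modifications by
  Lemma \ref{lem:modification}. In the bordism relation, $\Phi|_M$ factors as
  \[
    (M,\partial M)\to(L,\partial L\setminus M^\circ)\xrightarrow{\Phi}(X,Y).
  \]
  The first map induces $K^G_*(M^\circ)\to K^G_*(L^\circ\cup M^\circ)$, which
  by exactness kills $\PD_M[E|_M]=\partial\,\PD_L[E]$. So $\alpha$ is well
  defined. Naturality is clear. Finally, Lemma \ref{lem:boundary} for the whole
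  boundary of a cycle gives
  $\partial f_*\PD_M[E]=(f|_{\partial M})_*\PD_{\partial M}[E|_{\partial M}]$.
\end{proof}

\begin{theorem}\label{theo:main}
  Let $G$ be a compact Lie group and $(X,Y)$ an admissible pair, for example a
  finite $G$-CW-pair. Then $\alpha$ and $\beta$ are mutually inverse
  isomorphisms between $\Kgeo_*(X,Y)$ and $\Kan_*(X,Y)$, and $\beta$ does not
  depend on $N$, $j$, $p$. Both maps are natural and commute with the boundary
  maps. Thus they are isomorphisms of $G$-homology theories on admissible
  pairs.
\end{theorem}
\begin{proof}
  For every choice of $N$, $j$, $p$ we have $\alpha\beta(a)=p_*j_*a=a$. In the
  next section we show that $\alpha$ is injective. Hence $\beta=\alpha^{-1}$,
  and the remaining assertions follow from Lemma \ref{lem:alpha}.
\end{proof}

\section{Cutting along a hypersurface}

We first give a criterion for a hypersurface to represent zero, and then show
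that it applies to every cycle in the kernel of $\alpha$.

\begin{proposition}\label{prop:cut}
  Let $P$ be a compact \spinc-manifold with $\dim P\equiv k+1\pmod2$, and let
  $\Phi\colon(P,\partial P)\to(X,Y)$ be a map. Suppose that a neat hypersurface
  $Z$ cuts $P$ into two pieces $A$ and $B$, so that $P=A\cup B$ and
  $Z=A\cap B$. Give $Z$ its \spinc-structure as part of $\partial A$, and let
  $i\colon(Z,\partial Z)\to(P,\partial P)$ be the inclusion. Then, for
  $y\in K^0_G(Z)$,
  \[
    i_*\PD_Z(y)=0\qquad\text{implies}\qquad[Z,y,\Phi i]=0 .
  \]
\end{proposition}
\begin{proof}
  Straighten the corners of $A$ and $B$ along $\partial Z$, and give $B$ the
  opposite \spinc-structure. Then $Z$ is part of the \spinc-boundary of both
  $A$ and $B$, and $\Phi$ maps the rest of each boundary to $Y$.

  Since $P^\circ\setminus Z^\circ=A^\circ\amalg B^\circ$, the exact sequence
  \eqref{eq:exact} for $Z^\circ\subset P^\circ$ reads
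  \[
    K^G_{k+1}(A^\circ)\oplus K^G_{k+1}(B^\circ)\xrightarrow{\ \partial\ }
    K^G_k(Z^\circ)\xrightarrow{\ i_*\ }K^G_k(P^\circ).
  \]
  By naturality, the two components of $\partial$ are the boundary maps of the
  closed subspaces $A^\circ\cup Z^\circ$ and $B^\circ\cup Z^\circ$ of
  $P^\circ$. By hypothesis, $\PD_Z(y)$ lies in the image of $\partial$. As
  $\PD_A$ and $\PD_B$ are surjective, there are $a\in K^0_G(A)$ and
  $b\in K^0_G(B)$ with
  \[
    \PD_Z(y)=\partial\,\PD_A(a)+\partial\,\PD_B(b)=\PD_Z(a|_Z+b|_Z),
  \]
  where the second equality is Lemma \ref{lem:boundary}. As $\PD_Z$ is
  injective, $y=a|_Z+b|_Z$. The bordism relation for $A$ and for $B$ now gives
  \[
    [Z,y,\Phi i]=[Z,a|_Z,\Phi i]+[Z,b|_Z,\Phi i]=0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof that $\alpha$ is injective]
  Let $\xi=[M,E,f]\in\Kgeo_k(X,Y)$ satisfy $\alpha(\xi)=0$. Choose $N$, $j$,
  $p$ as in Definition \ref{def:admissible} with $\dim N\equiv k\pmod 2$. All
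  homotopies below are homotopies of maps of pairs.

  Using collars and smooth approximation, deform $jf$ to a smooth map
  $h\colon M\to N$ which has $h^{-1}(\partial N)=\partial M$ and is of the form
  $h|_{\partial M}\times\id$ on collars. By the Mostow--Palais theorem
  \cite{Mostow}, there is an embedding $e\colon M\to V$ in a complex
  representation. Let $\Sigma$ be the one-point compactification of
  $V\oplus\R$. It is \spinc, being the boundary of the unit ball of
  $V\oplus\R^2$. Put
  \[
    P=N\times\Sigma,\qquad \Phi=p\circ\pr_N,\qquad
    g=(h,e)\colon M\to N\times V\subset P.
  \]

  The map $g$ is a neat embedding. Its normal bundle is $\mathbf 1\oplus W$,
  where $W$ is the normal bundle of $M$ in $N\times V$. The rank of $W$ is
  even, and we may assume it positive by enlarging $V$. Since $TM$ and $g^*TP$
  are \spinc, the two-out-of-three principle gives $W$ a \spinc-structure for
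  which $\mathbf 1\oplus W\oplus TM\cong g^*TP$ as \spinc-bundles.

  Let $A\subset P$ be a closed tubular neighborhood of $g(M)$, that is, a copy
  of the disc bundle of $\mathbf 1\oplus W$ which meets $\partial P$ exactly in
  the part over $\partial M$. The \spinc-structure induced from $P$ is that of
  Definition \ref{def:modification}, because the two agree along the
  deformation retract $M$. The sphere bundle $Z$ is a neat hypersurface which
  cuts $P$ into $A$ and the closure $B$ of $P\setminus A$. Modification by $W$
  gives
  \[
    \xi=[Z,y,f\pi],\qquad y=[F\otimes\pi^*E].
  \]

  Let $i\colon Z\to P$ be the inclusion and let $s\colon N\to P$ be
  $s(n)=(n,0)$. Shrinking first the discs of $A$ to their centers and then $V$
  to the origin, we obtain
  \[
    i\simeq g\pi\simeq sh\pi\simeq sjf\pi .
  \]
  This has two consequences. First, $\Phi i\simeq pjf\pi\simeq f\pi$, so that
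  $\xi=[Z,y,\Phi i]$. Second,
  \[
    i_*\PD_Z(y)=s_*j_*(f\pi)_*\PD_Z(y)=s_*j_*\alpha(\xi)=0 .
  \]
  By Proposition \ref{prop:cut}, $\xi=0$. This completes the proof of Theorem
  \ref{theo:main}.
\end{proof}

\appendix

\section{Two properties of Dirac classes}

The following arguments are the usual ones. For the first, compare
\cite[Proposition 11.2.15]{HR} and \cite[Appendix B]{BOSW}. The second is taken
from \cite[Section 3]{BHS}, with the action of $G$ added.

\subsection{Proof of Lemma \ref{lem:boundary}}

We may assume that $x=[E]$. A collar makes $(0,1]\times M^\circ$ an open
neighborhood of $M^\circ=\{1\}\times M^\circ$ in $L^\circ\cup M^\circ$, over
which $E$ and the \spinc-structure are products. By naturality, $\partial$ is
the restriction to $(0,1)\times M^\circ$ followed by the boundary map
$\partial'$ of this collar. By (D2) and (D3), the restriction of $\PD_L[E]$ is
$[D_{(0,1)}]\times[D_{M^\circ,E}]$.

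The extension which defines $\partial'$ is the tensor product of
\[
  0\to C_0((0,1))\to C_0((0,1])\to\C\to0
\]
with $C_0(M^\circ)$. The boundary map of the displayed extension sends
$[D_{(0,1)}]$ to $1$ \cite[Propositions 9.6.7 and 11.2.15]{HR}. Therefore
$\partial'([D_{(0,1)}]\times[D_{M^\circ,E}])=[D_{M^\circ,E}]$.\qed

\subsection{Proof of Lemma \ref{lem:modification}}

We may assume that $M$ is closed: otherwise, double $M$, $W$ and $E$, and
restrict to $M^\circ$ and $Z^\circ=\pi^{-1}(M^\circ)$ at the end by (D2). We
may also assume that $W$ has constant rank $2r$. Let $Q\to M$ be its principal
bundle, with structure group $\Gamma=\mathrm{Spin}^c(2r)$. Then
$Z=Q\times_\Gamma S^{2r}$ and $S_v=Q\times_\Gamma S$, where $S$ is the reduced
spinor bundle of the round sphere, with grading operator $\gamma$.

Consider first a single fiber. Clifford multiplication identifies $\End(S)$
with the complex Clifford bundle of $S^{2r}$, and hence with the bundle of
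complex forms. Under this identification $\gamma$ is a constant multiple of the
volume form. The operator $d+d^*$ is a Dirac operator for left Clifford
multiplication, and it commutes with right multiplication by the parallel
section $\gamma$ \cite[Sections II.5 and II.6]{LM}. So it restricts to a
$\Gamma$-invariant Dirac operator $T$ on
\[
  S\otimes S_+^*=\End(S)\,(1+\gamma).
\]
The harmonic forms on the sphere are spanned by $1$ and $\gamma$. Hence
$\ker T$ is spanned by $1+\gamma$, which is even and $\Gamma$-invariant.

Let $\mathcal H=L^2(S^{2r},S\otimes S_+^*)$, graded by $\gamma$. Choose a
$G$-invariant connection on $Q$, and give $Z$ the associated metric. The
$L^2$-spinors on $Z$ with coefficients in $F\otimes\pi^*E$ are the
$L^2$-sections of
\[
  (Q\times_\Gamma\mathcal H)\otimes S_M\otimes E
\]
over $M$. Let $D'$ be the Dirac operator of $M$ with coefficients in $E$ and in
the Hilbert bundle $Q\times_\Gamma\mathcal H$. Then
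\[
  D=T+\gamma D'
\]
is a Dirac operator on $Z$ twisted by $F\otimes\pi^*E$, since the two terms
supply the vertical and the horizontal part of the symbol. Thus the left hand
side of the lemma is represented by the operator $\chi(D)=D(1+D^2)^{-1/2}$,
with $C(M)$ acting through $\pi$.

Every $\Gamma$-invariant function of $T$ and $\gamma$ acts fiberwise on these
sections. It commutes with $D'$, with $G$, with $C(M)$ and with the Clifford
multigrading of $S_M$. The decomposition
$\mathcal H=\ker T\oplus(\ker T)^\perp$ therefore splits our Fredholm module
into two summands.

On the first summand, $Q\times_\Gamma\ker T$ is the trivial line bundle and $D$
is the Dirac operator of $M$ twisted by $E$. This summand represents
$\PD_M[E]$.

On the second summand, $J=i\gamma\sign(T)$ is an odd self-adjoint involution
which preserves smooth sections. It anticommutes with $T$ and with $\gamma$,
hence with $D$ and $\chi(D)$. So
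\[
  \cos(t)\,\chi(D)+\sin(t)\,J,\qquad 0\le t\le\pi/2,
\]
is an operator homotopy from $\chi(D)$ to $J$. As $J$ commutes with $C(M)$, it
defines a degenerate module, and the second summand represents zero.\qed

{\small
\begin{thebibliography}{99}

\bibitem{BS} S.~Baaj and G.~Skandalis. $C^*$-alg\`ebres de Hopf et th\'eorie de
  Kasparov \'equivariante. \emph{K-Theory} 2 (1989), 683--721.

\bibitem{BD} P.~Baum and R.~G. Douglas. K homology and index theory. In
  \emph{Operator algebras and applications, Part I}, Proc. Sympos. Pure Math.
  38, Amer. Math. Soc., 1982, 117--173.

\bibitem{BvE} P.~Baum and E.~van Erp. K-homology and Fredholm operators I:
  Dirac operators. \emph{J. Geom. Phys.} 134 (2018), 101--118.
  arXiv:1604.03502.

\bibitem{BHS} P.~Baum, N.~Higson and T.~Schick. On the equivalence of geometric
  and analytic K-homology. \emph{Pure Appl. Math. Q.} 3 (2007), 1--24.

\bibitem{BHS2} P.~Baum, N.~Higson and T.~Schick. A geometric description of
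  equivariant K-homology for proper actions. In \emph{Quanta of maths}, Clay
  Math. Proc. 11, Amer. Math. Soc., 2010, 1--22.

\bibitem{BOSW} P.~Baum, H.~Oyono-Oyono, T.~Schick and M.~Walter. Equivariant
  geometric K-homology for compact Lie group actions. \emph{Abh. Math. Semin.
  Univ. Hambg.} 80 (2010), 149--173. arXiv:0902.0641.

\bibitem{Bredon} G.~E. Bredon. \emph{Introduction to compact transformation
  groups}. Academic Press, 1972.

\bibitem{EM} H.~Emerson and R.~Meyer. Bivariant K-theory via correspondences.
  \emph{Adv. Math.} 225 (2010), 2883--2919.

\bibitem{GM} H.~Guo and V.~Mathai. An equivariant Poincar\'e duality for proper
  cocompact actions by matrix groups. \emph{J. Noncommut. Geom.} 16 (2022),
  1397--1410.

\bibitem{HR} N.~Higson and J.~Roe. \emph{Analytic K-homology}. Oxford
  University Press, 2000.

\bibitem{Jakob} M.~Jakob. A bordism-type description of homology.
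  \emph{Manuscripta Math.} 96 (1998), 67--80.

\bibitem{Jaw} J.~W. Jaworowski. Extensions of $G$-maps and Euclidean
  $G$-retracts. \emph{Math. Z.} 146 (1976), 143--148.

\bibitem{Kank} M.~Kankaanrinta. Equivariant collaring, tubular neighbourhood
  and gluing theorems for proper Lie group actions. \emph{Algebr. Geom. Topol.}
  7 (2007), 1--27.

\bibitem{Kas75} G.~G. Kasparov. Topological invariants of elliptic operators I:
  K-homology. \emph{Math. USSR-Izv.} 9 (1975), 751--792.

\bibitem{Kas88} G.~G. Kasparov. Equivariant KK-theory and the Novikov
  conjecture. \emph{Invent. Math.} 91 (1988), 147--201.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn. \emph{Spin geometry}. Princeton
  University Press, 1989.

\bibitem{Mostow} G.~D. Mostow. Equivariant embeddings in Euclidean space.
  \emph{Ann. of Math.} 65 (1957), 432--446.

\end{thebibliography}
}

\end{document}
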